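\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}

\def\P{{\bf P}}
\def\C{{\bf C}}
\def\Q{{\bf Q}}
\def\O{{\mathcal O}}
\def\Mbar{\overline{\mathcal M}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Pencils of rational curves on very general hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beheshti and Riedl proved that when $e$ is small, no rational curve in the Kontsevich space $\Mbar_e(X)$ of a very general degree $d$ hypersurface $X \subset \P^n$ meets the locus of embedded curves. We give a short proof of their theorem by projecting to the plane and counting derivations. The proof treats smooth and reducible curves together. For smooth curves, it also replaces their lower bound on $d^2$, of order $e^2n$, by one of order $e(n+e)$.
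\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$. For a hypersurface $X \subset \P^n$ of degree $d$, let $\Mbar_e(X)$ be the Kontsevich space of genus $0$ stable maps of degree $e$ to $X$. By an \emph{embedded rational curve} we mean a stable map which is a closed embedding. Its image is a nodal tree of smooth rational curves. The irreducible ones form an open subset $R_e(X)$.

\begin{question}\label{question}
If $X$ is very general, when can an embedded rational curve of degree $e$ on $X$ move in a family parametrized by $\P^1$?
\end{question}

The question comes from the unirationality problem. A unirational hypersurface is covered by rational surfaces, and every rational surface carries pencils of rational curves. Very general Fano hypersurfaces of large degree are expected not to be unirational, so one would like to rule out such pencils.

The case of lines was treated by Riedl and Yang \cite{RY}. Beheshti \cite{beheshti} showed that $R_e(X)$ is not uniruled when $X$ is general and $d$ is larger than about $e\sqrt n$. Beheshti and Riedl then proved the following theorem \cite[Theorems 1.3 and 2.1]{BR}. Their later paper \cite{BR2} restricts the rational surfaces in $X$ in other ways, without bounding $e$.

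\begin{theorem}[Beheshti--Riedl]\label{main}
Let $n \geq 20$, $d \leq n$ and $e \geq 1$. Put $m=e$ for $e \leq 2$ and $m=e-1$ for $e \geq 3$, and assume that
\begin{equation}\label{hyp}
d^2+(2m+1)d \geq (m+1)(m+2)n-3m(m+1)+2 .
\end{equation}
If $X \subset \P^n$ is very general of degree $d$, then every morphism $\P^1 \to \Mbar_e(X)$ whose image meets the locus of embedded rational curves is constant.
\end{theorem}

The proof in \cite{BR} estimates the Euler characteristic of a twisted normal sheaf of the surface swept out by the curves. The upper bound uses a Chern class computation, Reider's theorem and Kodaira vanishing. The lower bound uses deformations of the surface, the regularity of the ideal of a curve, and Clemens' global generation theorem, which is needed on the special fibers. The extension to reducible curves is a separate argument, given there as a sketch.

In this paper we prove Theorem \ref{main} without these tools. We project the surface to $\P^1 \times \P^2$, where it has a single equation, and count derivations which annihilate that equation. Beyond this linear algebra, we need a lemma of Seidenberg and a classical bound for the sections of a line bundle on a ruled surface, and we include the short proofs of both. The same count gives a larger range for smooth curves.

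\begin{theorem}\label{linear}
Let $n \geq 3$ and assume that
$$d^2+3d+6 \geq 2(e+2)(n+e-1).$$
If $X \subset \P^n$ is very general of degree $d$, then every morphism $\P^1 \to \Mbar_e(X)$ whose image meets $R_e(X)$ is constant.
\end{theorem}

For $e=1$ this is the known bound $6n \leq d^2+3d+6$, see \cite{RY}. For $d=n$ it covers all $e \leq n/3$, while (\ref{hyp}) requires $e$ to be at most about $\sqrt n$.

The idea of constraining a subvariety by differentiating it as $X$ varies goes back to Clemens, Ein, Xu and Voisin \cite{clemens, ein, xu, voisin}, and it appears in \cite[Proposition 2.4(a)]{BR}. Like Xu, we differentiate explicit equations. Replacing a family of varieties by derivations of the ground field is a standard device of differential algebra, see \cite{buium}. What we add is the count in Proposition \ref{lower}. In Section 2 we use it to prove an inequality for pencils of curves on $X$, and in Section 3 we deduce both theorems.

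\section{Pencils of curves on $X$}

From now on $n \geq 3$, and $X \subset \P^n$ is defined by a form $F$ of degree $d$ whose coefficients are algebraically independent over $\Q$. A very general hypersurface has such an equation. This section is devoted to the following inequality.

\begin{theorem}\label{pencil}
Let $T \subset \P^1 \times X$ be an integral projective surface which dominates $\P^1$ and whose image in $X$ is a surface. Suppose that the general fiber of $T \to \P^1$ has degree $e$ and has $c$ irreducible components, all of them rational. Then
\begin{equation}\label{key}
\binom{d+2}{2}+2 < (e+1)(e+2)+(n-2)(e+c)\Big(1+\frac{1}{2e}\Big).
\end{equation}
\end{theorem}

We first fix notation. Let $S \to T$ be a resolution of singularities, $C$ a general fiber of $S \to \P^1$, and $H$ the pullback to $S$ of the hyperplane class of $\P^n$. Then $H \cdot C=e$. Put
$$h=H^2 \geq 1, \qquad L=H+(h-1)C.$$

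We will bound $h^0(S,L)$ from below using the genericity of $F$, and from above using the geometry of $S$. The reason for the twist by $h-1$ is that the image of $T$ in $\P^1 \times \P^2$ has an equation of degree $h$ in the coordinates of $\P^1$, so no nonzero form of degree $h-1$ in these coordinates vanishes on it. The sections of $L$ will be derivatives of the coordinates of $\P^n$, and the next lemma will show that they have no poles.

\begin{lemma}[Seidenberg \cite{seidenberg}]\label{seid}
Let $A$ be a domain containing $\Q$, and let $D$ be a derivation of $\Frac A$ with $D(A) \subset A$. If $u \in A$ and $y \in \Frac A$ satisfy $uy^j \in A$ for all $j \geq 0$, then $u^2(Dy)^j \in A$ for all $j \geq 0$.
\end{lemma}

\begin{proof}
The map $\tau=\sum_{i \geq 0} z^iD^i/i!$ is a ring homomorphism from $\Frac A$ to $(\Frac A)[[z]]$, and it sends $A$ into $A[[z]]$. Hence
$$u\,\tau(u)\,(\tau(y)-y)^j=\sum_{i=0}^j (-1)^{j-i}\binom{j}{i}\,\tau(uy^i)\,uy^{j-i}$$
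lies in $A[[z]]$. Its coefficient of $z^j$ is $u^2(Dy)^j$.
\end{proof}

\begin{proposition}\label{lower}
We have
$$(n-2)\,h^0(S,L) \geq h\binom{d+2}{2}+2(h+1)-h(e+1)(e+2).$$
\end{proposition}

\begin{proof}
Let $s,t$ be coordinates on $\P^1$. For a general choice of coordinates $x_0,\dots,x_n$ on $\P^n$,
\begin{enumerate}
\item[(a)] the space $x_0=x_1=x_2=0$ misses the image of $T$ in $\P^n$, and
\item[(b)] projection from this space maps $T$ birationally onto its image in $\P^1 \times \P^2$.
\end{enumerate}
Indeed, (a) holds for dimension reasons. For (b), the geometric generic fiber of $T \to \P^1$ is a reduced curve, and a general projection of a reduced curve to the plane is birational onto its image. Since $GL_{n+1}(\Q)$ is Zariski dense in $GL_{n+1}$ over any field of characteristic zero, we can achieve (a) and (b) by a change of coordinates defined over $\Q$. The coefficients of $F$ then remain algebraically independent.

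By (b), the image of $T$ in $\P^1 \times \P^2$ is defined by an irreducible form $P$ of degree $H^2=h$ in $s,t$ and degree $H \cdot C=e$ in $x_0,x_1,x_2$. The bigraded domain
$$A=\C[s,t,x_0,x_1,x_2]/(P)$$
is a subring of the bihomogeneous coordinate ring of $T$. In the latter ring, each of $x_3,\dots,x_n$ is integral over $A$ by (a), and is a quotient $x_i=p_i/q_i$ of bihomogeneous elements of $A$ by (b).

We now construct the derivations. Let $\mu$ run over the $\binom{d+2}{2}$ monomials of degree $d$ in $x_0,x_1,x_2$. In characteristic zero, derivations extend along all field extensions. So for each $\mu$ there is a derivation $D_\mu:\C \to \C$ which sends the coefficient of $\mu$ in $F$ to $1$ and all other coefficients of $F$ to $0$. Let $D_\mu$ act on polynomials through their coefficients, so that $D_\mu F=\mu$.

Let $V$ be the vector space of tuples $v=(a,b,(g_\mu))$ of forms in $s,t$ with $\deg a=\deg b=h$ and $\deg g_\mu=h-1$. Each $v \in V$ gives a derivation
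$$D_v=a\frac{\partial}{\partial s}+b\frac{\partial}{\partial t}+\sum_\mu g_\mu D_\mu$$
of $\C[s,t,x_0,x_1,x_2]$, which kills $x_0,x_1,x_2$ and raises bidegrees by $(h-1,0)$. Although $D_v$ need not be $\C$-linear, it depends $\C$-linearly on $v$. The form $D_vP$ has bidegree $(2h-1,e)$, so it has $2h\binom{e+2}{2}$ coefficients. Therefore the subspace $W=\{v \in V : D_vP=0\}$ satisfies
$$\dim W \geq h\binom{d+2}{2}+2(h+1)-h(e+1)(e+2).$$

For $v \in W$, the derivation $D_v$ descends to $A$ and extends to $\Frac A$. For $i \geq 3$, the element
$$D_vx_i=\frac{q_iD_vp_i-p_iD_vq_i}{q_i^2}$$
has bidegree $(h-1,1)$, so it is a rational section of $L$. If $x_i$ satisfies a monic equation of degree $N$ over $A$ and $u=q_i^N$, then $ux_i^j \in A$ for all $j$. By Lemma \ref{seid}, each $u^2(D_vx_i)^j$ is a bihomogeneous element of $A$. Thus $2\ord_E(u)+j\ord_E(D_vx_i) \geq 0$ for every prime divisor $E \subset S$ and every $j$, and so $D_vx_i$ has no poles. We obtain a $\C$-linear map
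$$W \to H^0(S,L)^{\oplus (n-2)}, \qquad v \mapsto (D_vx_3,\dots,D_vx_n),$$
and it remains to show that this map is injective.

Let $v$ be in the kernel, so that $D_v$ kills all of $x_0,\dots,x_n$. Since $T \subset \P^1 \times X$, we have $F(x_0,\dots,x_n)=0$ in $\Frac A$. When we apply $D_v$ to this relation, only the coefficients of $F$ contribute, and we get $\sum g_\mu\,\mu=0$ in $A$. So $P$ divides the polynomial $\sum g_\mu\,\mu$. Comparing degrees in $s,t$ shows that every $g_\mu$ is zero.

The equation $D_vP=0$ now reads $aP_s+bP_t=0$. Regard $P$ as a polynomial in $x_0,x_1,x_2$ whose coefficients are forms of degree $h$ in $s,t$. Since $P$ is irreducible and $h,e \geq 1$, two of these coefficients, say $p$ and $q$, are linearly independent. Their Jacobian is nonzero, because Euler's formula gives $t(p_sq_t-p_tq_s)=hq^2(p/q)_s$. So $ap_s+bp_t=aq_s+bq_t=0$ implies $a=b=0$, and $v=0$.
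\end{proof}

The upper bound does not involve $X$. It is a classical estimate of Castelnuovo type; for the computation on the ruled surface, compare \cite{hartshorne}.

\begin{proposition}\label{upper}
We have $h^0(S,L) \leq (e+c)\big(1+\frac{1}{2e}\big)h$.
\end{proposition}

\begin{proof}
Let $S \to B \to \P^1$ be the Stein factorization. The general fiber of $S \to B$ is $\P^1$, and $L$ has degree $k=e/c$ on it. Since $L$ is basepoint free and $L^2=(2e+1)h-2e>0$, a general $\Gamma \in |L|$ is smooth and irreducible. We claim that
\begin{equation}\label{ruled}
\Gamma \cdot (\Gamma+kK_S) \geq -2k^2 .
\end{equation}
Blow $S$ down to a $\P^1$-bundle $S_0$ over $B$, and let $\Gamma_0$ be the image of $\Gamma$. The class $2\Gamma_0+kK_{S_0}$ has degree zero on the fibers, so its square is zero. As $K_{S_0}^2 \leq 8$, this gives (\ref{ruled}) for $\Gamma_0 \subset S_0$. Blowing up a point of multiplicity $r$ and passing to the strict transform adds $r(k-r)$ to the left side. We have $0 \leq r \leq k$, since the curve is irreducible and has degree $k$ over $B$. The claim follows.

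If $L|_\Gamma$ is nonspecial, then Riemann--Roch on $\Gamma$, adjunction and (\ref{ruled}) give
$$h^0(\Gamma,L|_\Gamma)=\frac{L^2-L \cdot K_S}{2} \leq \frac{k+1}{2k}L^2+k .$$
If it is special, Clifford's theorem gives the smaller bound $\frac12L^2+1$. In both cases, since $k+1 \leq e+c$,
$$h^0(S,L) \leq 1+h^0(\Gamma,L|_\Gamma) \leq \frac{e+c}{2e}L^2+e+c=\frac{e+c}{2e}(2e+1)h. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{pencil}]
Combine Propositions \ref{lower} and \ref{upper} and divide by $h$. The inequality is strict because $2(h+1)>2h$.
\end{proof}

\section{Rational curves in $\Mbar_e(X)$}

We now apply Theorem \ref{pencil} to the Kontsevich space. Suppose that a non-constant morphism $\P^1 \to \Mbar_e(X)$ meets the locus of embedded rational curves. This locus is open and its points have no automorphisms, so it does not matter whether we use the stack or its coarse space. Over a dense open set $U \subset \P^1$ we get a flat family $Z \subset U \times X$ of embedded rational curves, and each component of $Z$ is a surface dominating $U$.

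An embedded stable map is determined by its image. So the family contains infinitely many distinct reduced curves, and the image of $Z$ in $X$ has dimension two. Choose a component of $Z$ with two-dimensional image, and let $T$ be its closure in $\P^1 \times X$. The general fiber of $T$ consists of some number $c$ of components of the general fiber of $Z$. If $e'$ is their total degree, then $c \leq e' \leq e$, and (\ref{key}) holds with $e'$ in place of $e$.

\begin{proof}[Proof of Theorem \ref{linear}]
If the morphism meets $R_e(X)$, then $e'=e$ and $c=1$. Since $(e+1)(1+\frac1{2e}) \leq e+2$, inequality (\ref{key}) gives $d^2+3d+6<2(e+2)(n+e-1)$, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $e=1$, (\ref{hyp}) says that $d^2+3d \geq 6n-4$, and Theorem \ref{linear} applies. So let $m \geq 2$, suppose there is a non-constant morphism, and take $T$, $e'$ and $c$ as above.

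We claim that $e'+c \leq 2m$. This is clear if $e' \leq m$. Otherwise $e'=e=m+1$, and the general fiber of $T$ is the whole tree. Since $T$ is irreducible, monodromy acts transitively on the components of this tree. Hence $c$ divides $e$. Also $c \leq 2$, because a tree with three or more vertices has both leaves and vertices which are not leaves. So $c=1$ if $e=3$, and $c \leq 2$ if $e \geq 4$. In both cases $c \leq m-1$, which proves the claim.

The rest is arithmetic. By the claim, the right side of (\ref{key}) for $T$ is at most
\begin{align*}
&(2m+1)(n-2)+(m+1)(m+2) && \text{if } e' \leq m,\\
&(2m+1)(n-2)+(m+2)(m+3)-\frac{n-2}{m+1} && \text{if } e'=m+1.
\end{align*}
As $m \geq 2$ and $n \geq 20$, both are at most $(2m+1)(n-2)+(m+2)(m+3)-\frac{18}{m+1}$. So (\ref{key}) implies
\begin{equation}\label{small}
d^2+3d<(4m+2)n+2m(m+1)+2-\frac{36}{m+1}.
\end{equation}
Subtracting this from (\ref{hyp}), we get
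\begin{equation}\label{large}
2(m-1)d>m(m-1)n-5m(m+1)+\frac{36}{m+1}.
\end{equation}
Each value of $m$ now gives a contradiction.
\begin{itemize}
\item If $m \geq 4$, then (\ref{large}) and $d \leq n$ give $n<5 \cdot \frac{m}{m-2} \cdot \frac{m+1}{m-1} \leq \frac{50}{3}$, whereas $n \geq 20$.
\item If $m=3$, then (\ref{large}) gives $4d>6n-51 \geq 4n-11$, so $d \geq n-2 \geq 18$. Then $d^2+3d \geq 21(n-2)>14n+17$, contrary to (\ref{small}).
\item If $m=2$, then (\ref{large}) gives $n \leq d+8$, and (\ref{small}) gives $d^2+3d<10n+2 \leq 10d+82$. So $d \leq 13$. Now (\ref{hyp}), which says $d^2+5d \geq 12n-16$, forces $d=13$ and $n=20$. For these values (\ref{small}) reads $208<202$. \qedhere
\end{itemize}
\end{proof}

The rationality of the curves was used only in Proposition \ref{upper}, and a weaker form of that bound holds in every genus. A line bundle of degree $r \geq 0$ on a smooth irreducible curve has at most $r+1$ independent sections. Restricting to a general member of $|H|$ therefore gives $h^0(S,H) \leq h+2$, and restricting $h-1$ times to $C$ gives
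$$h^0(S,L) \leq h+2+(h-1)(e+c) \leq (e+c+1)h.$$
For $c=1$ this is the estimate used in the proof of Theorem \ref{linear}. So in the range of that theorem, $X$ has no non-constant family of integral curves of degree $e$, of any genus, parametrized by an open subset of $\P^1$.

\begin{thebibliography}{99}

\bibitem{beheshti} R. Beheshti, \emph{Non-uniruledness results for spaces of rational curves in hypersurfaces}, arXiv:0901.4565.

\bibitem{BR} R. Beheshti and E. Riedl, \emph{Positivity results for spaces of rational curves}, Algebra Number Theory \textbf{14} (2020), 485--500; arXiv:1801.05834.

\bibitem{BR2} R. Beheshti and E. Riedl, \emph{Restrictions on rational surfaces lying in very general hypersurfaces}, arXiv:2107.13584.

\bibitem{buium} A. Buium, \emph{Differential function fields and moduli of algebraic varieties}, Lecture Notes in Math. 1226, Springer, 1986.

\bibitem{clemens} H. Clemens, \emph{Curves on generic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 629--636.

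\bibitem{ein} L. Ein, \emph{Subvarieties of generic complete intersections}, Invent. Math. \textbf{94} (1988), 163--169.

\bibitem{hartshorne} R. Hartshorne, \emph{Curves with high self-intersection on algebraic surfaces}, Publ. Math. IH\'ES \textbf{36} (1969), 111--125.

\bibitem{RY} E. Riedl and D. Yang, \emph{Rational curves on general type hypersurfaces}, arXiv:1605.01759.

\bibitem{seidenberg} A. Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. \textbf{16} (1966), 167--173.

\bibitem{voisin} C. Voisin, \emph{On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. \textbf{44} (1996), 200--213.

\bibitem{xu} G. Xu, \emph{Subvarieties of general hypersurfaces in projective space}, J. Differential Geom. \textbf{39} (1994), 139--172.

\end{thebibliography}

\end{document}
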